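\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal F}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mI}{\mathcal I}
\newcommand{\mL}{\mathcal L}
\newcommand{\mR}{\mathcal R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sX}{\mathsf X}
\newcommand{\one}{\mathbf 1}

\title[Keller--Segel equilibria in the energy space]{Uniqueness in the energy space and a sharp transport inequality for Keller--Segel type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

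\begin{abstract}
We study porous medium diffusion with the attractive interaction $|x|^k/k$, $-N<k<0$, with or without harmonic confinement, in the fair-competition and diffusion-dominated regimes. For $k\le 2-N$, a theorem of Calvez, Carrillo and Hoffmann states that bounded and sufficiently regular stationary states are unique and minimise the free energy. We prove this for every density of finite energy that satisfies the balance of forces in the sense of distributions. No boundedness, no regularity and no upper bound on the diffusion exponent are assumed. This answers a question on radial symmetry left open by Chan, Gonz\'alez, Huang, Mainini and Volzone. In the confined case we also show that the excess energy of an arbitrary density is at least half its squared Wasserstein distance to the stationary state, as a special case of an inequality for two densities. The constant is optimal, and we determine the equality cases.
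\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the equilibria of the aggregation-diffusion equation
\begin{equation}\label{eq:KS}
\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla S)+\mu\nabla\cdot(x\rho)\,,\qquad
S:=W_k*\rho\,,\qquad W_k(x):=\frac{|x|^k}{k}\,,
\end{equation}
for a density $\rho\ge0$ of mass $M>0$ on $\R^N$. Throughout, $N\ge1$, $-N<k<0$, $m>1$ and $\mu\in\{0,1\}$. The equation is formally the Wasserstein gradient flow of the free energy
\[
\mF[\rho]:=\mF_0[\rho]+\frac\mu2\int|x|^2\rho\,dx\,,\qquad
\mF_0[\rho]:=\frac1{m-1}\int\rho^m\,dx+\frac12\iint W_k(x-y)\rho(x)\rho(y)\,dxdy\,.
\]
Three values of the diffusion exponent play a role. With $\sigma:=N+k$, they are
\[
m_0:=\frac{2N}{2N+k}\,,\qquad m_c:=1-\frac kN\,,\qquad
m^*:=\begin{cases}\frac{2-\sigma}{1-\sigma}&\text{if }\sigma<1\,,\\ +\infty&\text{if }\sigma\ge1\,,\end{cases}
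\]
and they satisfy $1<m_0<m_c<2<m^*$. By the Hardy--Littlewood--Sobolev (HLS) inequality, the interaction energy is finite and continuous on $L^{m_0}$. For $m>m_0$ the natural energy space is therefore $L^1\cap L^m$. The exponent $m^*$ marks the end of the regularity theory of \cite{CHMV}.

The two terms of $\mF_0$ have the same homogeneity under mass-preserving dilations when $m=m_c$. This is the \emph{fair-competition regime}, and $m>m_c$ is the \emph{diffusion-dominated regime}. For $m=m_c$, the equilibria with $\mu=1$ are the profiles of self-similar solutions of the equation with $\mu=0$. This regime has a critical mass $M_c$, defined by $C_*M_c^{2-m_c}=2N$, where $C_*$ is the best constant in
\begin{equation}\label{eq:HLS}
\iint|x-y|^k\rho(x)\rho(y)\,dxdy\le C_*\|\rho\|_1^{2-m_c}\|\rho\|_{m_c}^{m_c}\,.
\end{equation}

Although $\mF$ is not displacement convex, the theorem of Calvez, Carrillo and Hoffmann \cite{CCH} says that its regular stationary states are unique and are global minimisers. We strengthen both the hypothesis and the conclusion of this theorem. We show that $\mF$ has no other critical point in the whole energy space. We also show that for $\mu=1$ it grows away from its minimum at the rate which displacement convexity of $\mF_0$ would give.

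\subsection{Literature Review}

Minimisers of $\mF_0$ exist for every mass if $m>m_c$ \cite{CHMV}, and the constant $C_*$ is attained \cite{BCL,CCH17}. For the Newtonian kernel, uniqueness of radial equilibria goes back to \cite{LY,KY,Yao}. The one-dimensional case was treated by optimal transport in \cite{CCH1d,CHMV}.

The closest work to ours is \cite{CCH}. It deals with $k\le2-N$ and $m\ge m_c$, and with solutions of
\begin{equation}\label{eq:classical}
\nabla\bar\rho^m=-\bar\rho\nabla\bar S-\mu x\bar\rho\,,\qquad
\bar\rho\in L^1_+\cap L^\infty\,,\quad\bar\rho^m\in H^1_{loc}\,,\quad\nabla\bar S\in L^1_{loc}\,,
\end{equation}
where $\bar S=W_k*\bar\rho$. Its main result is the inequality $\mF[\rho]\ge\mF[\bar\rho]$ for radially decreasing $\rho$ and $\bar\rho$ of equal mass, together with the equality cases. Uniqueness is deduced from it, and the stationary state is identified with the minimiser when $m<m^*$. Delgadino, Yan and Yao \cite{DYY} proved uniqueness of bounded steady states for general attractive kernels when $m\ge2$ and $\mu=0$; see \cite{Deng} for recent stability estimates in that setting. Chan, Gonz\'alez, Huang, Mainini and Volzone \cite{CGHMV} proved uniqueness of bounded radially decreasing steady states for $k<2-N$, $m_0<m\le2$ and $\mu=0$.

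The reduction to radial densities in these works rests on the symmetry theorem of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, which was extended to singular Riesz kernels in \cite{CHMV}. There the density is assumed to be bounded and, if $\sigma\le1$, H\"older continuous with an exponent larger than $1-\sigma$. Minimisers are shown in \cite{CHMV} to have this regularity for $m<m^*$. For $m\ge m^*$, it is pointed out in \cite[Section 5]{CGHMV} that a weaker notion of steady state is called for, and radial symmetry is recorded as an open question. The same restriction appears in \cite{HMVV}.

Lower bounds for the excess energy by the squared Wasserstein distance originate in Talagrand's inequality for the Gaussian measure \cite{Tal}. They extend to nonlinear diffusion and to interaction energies under convexity assumptions \cite{CMV}, which $W_k$ does not satisfy. Fathi \cite{Fathi} found a stronger form of the Gaussian inequality, involving two measures and dual to the functional Santal\'o inequality. It is the model for Theorem~\ref{thm:ineq} below.

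\subsection{Main Results}

We keep the equation in \eqref{eq:classical} and discard the regularity assumptions. To do so, we symmetrise the interaction term, as is customary for vorticity equations \cite{Schochet}.

\begin{definition}\label{def:weak}
Let $m>m_0$ and $0\not\equiv\rho\in L^1_+(\R^N)\cap L^m(\R^N)$. We call $\rho$ a \emph{weak stationary state} if
\begin{equation}\label{eq:weak}
\int\rho^m\,\nabla\cdot v\,dx=\frac12\iint\nabla W_k(x-y)\cdot\big(v(x)-v(y)\big)\rho(x)\rho(y)\,dxdy+\mu\int x\cdot v\,\rho\,dx
\end{equation}
for all $v\in C_c^\infty(\R^N;\R^N)$. We call $\rho$ a \emph{stationary distributional solution} of \eqref{eq:KS} if \eqref{eq:weak} holds for all $v=\nabla\phi$ with $\phi\in C_c^\infty(\R^N)$.
\end{definition}

The integrand of the double integral is at most $\|\nabla v\|_\infty|x-y|^k\rho(x)\rho(y)$ in absolute value, so \eqref{eq:weak} makes sense on the whole energy space. It says that the first variation of $\mF$ along the push-forwards $(\mathrm{id}+tv)_\#\rho$ vanishes. In particular every minimiser is a weak stationary state. So is every solution of \eqref{eq:classical}, with $\nabla\bar S$ read as the distributional gradient. To see this, replace $W_k$ by a radial mollification $W^\varepsilon$, symmetrise, and let $\varepsilon\to0$, using $|\nabla W^\varepsilon(x)|\le C|x|^{k-1}$ and $\nabla W^\varepsilon*\bar\rho\to\nabla\bar S$ in $L^1_{loc}$.

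Let
\[
\mY_M:=\Big\{\rho\in L^1_+(\R^N)\cap L^m(\R^N)\,:\,\|\rho\|_1=M\,,\ \mu|x|^2\rho\in L^1(\R^N)\Big\}\,,
\]
and let $d_2(\rho_0,\rho_1)^2$ be the minimum of $\int|x-y|^2\,d\pi$ over the measures $\pi\ge0$ with marginals $\rho_0$ and $\rho_1$. Terms with a factor $\mu$ are absent when $\mu=0$.

\begin{theorem}[Sharp Transport Inequality]\label{thm:ineq}
Let $m\ge m_c$ and let $\bar\rho$ be a weak stationary state of mass $M$. Then $\bar\rho\in\mY_M$ and
\begin{equation}\label{eq:T1}
\mF[\rho]-\mF[\bar\rho]\ge\frac\mu2\,d_2(\rho,\bar\rho)^2\qquad\text{for all }\rho\in\mY_M\,.
\end{equation}
More generally, if $\rho_0,\rho_1\in\mY_M$ and $\rho_0$ is even, then
\begin{equation}\label{eq:T2}
\mF[\rho_0]+\mF[\rho_1]-2\mF[\bar\rho]\ge\frac\mu2\,d_2(\rho_0,\rho_1)^2\,.
\end{equation}
Equality holds if and only if the densities involved are translates of $\bar\rho$, or translates of dilations of $\bar\rho$ when $m=m_c$ and $\mu=0$.
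\end{theorem}

No symmetry is assumed in \eqref{eq:T1}. The constant $\frac12$ is attained by translates, so it is optimal for all $N$, $k$, $m$ and $M$. In particular it does not deteriorate as $M\uparrow M_c$.

\begin{theorem}[Uniqueness in the Energy Space]\label{thm:uniq}
Let $m\ge m_c$. The weak stationary states of mass $M$ are exactly the minimisers of $\mF$ on $\mY_M$. They are continuous, compactly supported and radially non-increasing about a point.
\begin{enumerate}[(i)]
\item If $m>m_c$, there is exactly one for each $M>0$, up to translations when $\mu=0$.
\item If $m=m_c$ and $\mu=1$, there is exactly one for $M<M_c$, and none for $M\ge M_c$.
\item If $m=m_c$ and $\mu=0$, there is exactly one up to translations and dilations for $M=M_c$, and none for $M\ne M_c$.
\end{enumerate}
If $m<m^*$, the same statements hold for stationary distributional solutions.
\end{theorem}

The last assertion covers the fair-competition regime, and so classifies the self-similar profiles of finite energy without assuming that their flux vanishes. The passage from \eqref{eq:classical} to Definition~\ref{def:weak} is necessary for (i): if $\sigma<\frac12$ and $m\ge2/(1-2\sigma)$, then \eqref{eq:classical} has no non-zero solution, see Remark~\ref{rem:H1}. Both theorems include the kernels with $2-N<k<0$, but the removal of the regularity assumptions and the remainder terms are, to our knowledge, new already in the range of \cite{CCH}.

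We leave two questions open. For $m\ge m^*$ we do not know whether a stationary distributional solution can carry a non-zero divergence-free flux. Nor do we know whether, as in \cite{Fathi}, it suffices in \eqref{eq:T2} that $\rho_0$ has zero centre of mass. Some condition is needed, since for $\mu=1$ the pair $\bar\rho(\cdot\pm a)$, $a\neq0$, violates \eqref{eq:T2}.

\subsection{Strategy of Proof}
\begin{itemize}
\item A localised virial identity shows that a weak stationary state is continuous and solves the Euler--Lagrange equation on each component of $\{\rho>0\}$. It says nothing about the number or the shape of these components, and $\nabla S$ need not be a function near their boundary.
\item As in the continuous Steiner symmetrisation of \cite{CHVY}, we cut the density into parallel segments and compare their midpoints. However, we do not move the segments. We compute the pressure on a hyperplane in two ways. The difference is a sum of positive terms, and the interactions that might diverge never enter. This gives radial symmetry.
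\item We label the level sets of a density by the mass lying below them, using the height function of \cite{DYY}. The interaction of two uniform balls is convex in the $k$-th powers of their radii. We combine its tangent inequality with Jensen's inequality and with stationarity, following the pattern of \cite{CCH1d,CCH} with level sets in place of the transport map.
\item The Blaschke--Santal\'o inequality bounds the transport term by the volumes of the level sets. Its application to sublevel sets of conjugate functions is borrowed from Ball's proof of the functional Santal\'o inequality, see \cite{AKM}.
\end{itemize}

\subsection{Outline}
Section~\ref{sec:sym} proves regularity and symmetry. Section~\ref{sec:layers} expresses the energy through level sets and contains the two geometric estimates. Theorems~\ref{thm:ineq} and~\ref{thm:uniq} are proved in Section~\ref{sec:ineq}. The vanishing of the flux for $m<m^*$ is proved in Appendix~\ref{sec:flux}.

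\section{Symmetry of weak stationary states}\label{sec:sym}

In this section we only need $m>m_0$. We write $P:=\rho^m$ and $u(h):=\frac m{m-1}h^{m-1}$. Our aim is the following result.

\begin{proposition}\label{prop:sym}
Let $m>m_0$. Every weak stationary state $\rho$ is continuous, compactly supported and radially non-increasing about a point, which is the origin if $\mu=1$. There is a constant $\Lambda_0$ such that
\begin{equation}\label{eq:EL}
u(\rho)+S+\frac\mu2|x|^2=\Lambda_0\qquad\text{on }\{\rho>0\}\,.
\end{equation}
\end{proposition}

Fix a radial function $0\le\eta\in C_c^\infty(B_1)$ of integral one, and put $\eta_\ell:=\ell^{-N}\eta(\cdot/\ell)$ and $P_\ell:=P*\eta_\ell$. For any $\ell_0>0$ we have, in $L^1$,
\begin{equation}\label{eq:dyadic}
P=P*\eta_{2\ell_0}*\eta_{2\ell_0}+\sum_{j\ge0}Q_{2^{-j}\ell_0}\,,\qquad
Q_\ell:=(P_\ell-P_{2\ell})*(\eta_\ell+\eta_{2\ell})\,.
\end{equation}
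Suppose that $0<\beta<1$ and that $|\ell\partial_\ell P_\ell|\le C\ell^\beta$ for small $\ell$, locally uniformly in an open set $O$. Then $|Q_\ell|+\ell|\nabla Q_\ell|\le C\ell^\beta$ locally in $O$, and summation of \eqref{eq:dyadic} gives $P\in C^\beta_{loc}(O)$. We use this standard criterion twice in the next proof.

\begin{lemma}[Regularity]\label{lem:reg}
Let $m>m_0$ and let $\rho$ be a stationary distributional solution.
\begin{enumerate}[(a)]
\item The density $\rho$ is locally H\"older continuous on $\R^N$, and $S$ is continuous.
\item If $\rho\in C^\alpha_{loc}(O)$ with $\alpha>0$ and $\beta:=\alpha+\sigma<1$, then $P\in C^\beta_{loc}(O)$. Moreover, for small $\ell$ and locally uniformly in $z\in O$,
\begin{equation}\label{eq:refined}
|\ell\partial_\ell P_\ell(z)|\le C\big(\rho(z)+\ell^\alpha\big)\ell^\beta\,.
\end{equation}
\item If $\rho\in C^\alpha_{loc}(O)$ with $\alpha>0$ and $\alpha+\sigma>1$, then $S\in C^1(O)$, and for $v\in C_c^\infty(O;\R^N)$ the interaction term in \eqref{eq:weak} equals $\int\rho\,\nabla S\cdot v\,dx$.
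\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\R^N$ and $0<\ell\le1$ we use the field $v(x)=(x-z)\eta_\ell(x-z)$, which is the gradient of a test function. The left-hand side of \eqref{eq:weak} is then $-\ell\partial_\ell P_\ell(z)$. Since $|v|\le C\ell^{1-N}$ and $|\nabla v|\le C\ell^{-N}$,
\begin{equation}\label{eq:kernel}
\big|\nabla W_k(x-y)\cdot(v(x)-v(y))\big|\le
\frac{C}{\ell^{N}}\big(\one_{B_\ell(z)}(x)+\one_{B_\ell(z)}(y)\big)\,|x-y|^k\min\Big\{1,\frac\ell{|x-y|}\Big\}\,.
\end{equation}

(a) The condition $m>m_0$ reads $2/m-\sigma/N<1$. We can therefore fix $0<\delta<\min\{1,\sigma\}$ and $\theta<1$ such that
\[
\theta>\max\Big\{\frac2m-\gamma\,,\ \frac1m\Big\}\,,\qquad\gamma:=\frac{\sigma-\delta}N\,.
\]
Bounding the minimum in \eqref{eq:kernel} by $\ell^\delta|x-y|^{-\delta}$, we obtain
\begin{equation}\label{eq:rough}
|\ell\partial_\ell P_\ell(z)|\le C\ell^\delta\fint_{B_\ell(z)}G\,dx\,,\qquad
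G:=\rho\,\big(|\cdot|^{k-\delta}*\rho+\mu|x|\big)\,.
\end{equation}
Assume that $\rho\in L^p_{loc}$ for some $p\ge m$, and define $r>1$ and $a>1$ by $1/r=\theta m/p$ and $1/a=1/r-1/p$. The choice of $\theta$ gives $1/a>\max\{0,1/p-\gamma\}$. By Young's inequality and $\rho\in L^1$, we have $|\cdot|^{k-\delta}*\rho\in L^a_{loc}$, and so $G\in L^r_{loc}$. Integrating \eqref{eq:rough} against $d\ell/\ell$ shows that $P_\ell$ stays bounded in $L^r_{loc}$ as $\ell\to0$. Hence $P\in L^r_{loc}$, that is, $\rho\in L^{p/\theta}_{loc}$.

Starting from $p=m$, we find that $\rho$ and $G$ lie in $L^r_{loc}$ for every finite $r$. By H\"older's inequality, the right-hand side of \eqref{eq:rough} is then locally bounded by $C\ell^{\delta/2}$. Thus $P$ and $\rho=P^{1/m}$ are locally H\"older continuous. The potential $S$ is continuous because $\rho\in L^1\cap L^\infty_{loc}$.

(b) Let $z$ range over a compact subset of $O$, let $4r$ be smaller than its distance to $\partial O$, and let $\ell\le r$. The confinement term and the part $|x-y|\ge r$ of the double integral are bounded by $C\ell\fint_{B_\ell(z)}\rho\le C(\rho(z)+\ell^\alpha)\ell$. In the remaining part we may replace $\rho(x)\rho(y)$ by $\rho(x)\rho(y)-\rho(z)^2$, because $\int(v(x)-v(x-w))\,dx=0$ for each $w$. If $x$ or $y$ lies in $B_\ell(z)$ and $|x-y|<r$, then
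\[
|\rho(x)\rho(y)-\rho(z)^2|\le C\big(\rho(z)+\ell^\alpha\big)\big(\ell+|x-y|\big)^\alpha\,.
\]
Since $\beta<1$, we have $\int|w|^k\min\{1,\ell/|w|\}(\ell+|w|)^\alpha\,dw=C\ell^\beta$. Now \eqref{eq:kernel} gives \eqref{eq:refined}, and hence $P\in C^\beta_{loc}(O)$.

(c) Let $W^\varepsilon:=W_k*\eta_\varepsilon$. Its gradient is odd and bounded by $C|w|^{k-1}$. For $x$ in a compact subset of $O$ and $r$ as above,
\[
\nabla W^\varepsilon*\rho(x)=\int\nabla W^\varepsilon(w)\big(\rho(x-w)-\rho(x)\one_{|w|<r}\big)\,dw\,.
\]
This converges uniformly as $\varepsilon\to0$, because $|w|^{k-1+\alpha}$ is integrable at the origin. So $S\in C^1(O)$. The asserted identity holds for $W^\varepsilon$ by symmetry, and passes to the limit by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
\textbf{Step 1 (The equation where the density is positive)}: By Lemma~\ref{lem:reg}(a), the set $\Omega:=\{\rho>0\}$ is open. In $\Omega$ the functions $\rho$ and $P$ have the same local H\"older regularity. So Lemma~\ref{lem:reg}(b) raises the H\"older exponent $\alpha$ of $\rho$ by $\sigma$ as long as $\alpha+\sigma<1$. After lowering the initial exponent slightly to avoid equality, we reach $\alpha+\sigma>1$ in finitely many steps. By Lemma~\ref{lem:reg}(c), $\nabla P=-\rho\nabla S-\mu x\rho$ holds classically in $\Omega$. Hence
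\begin{equation}\label{eq:locconst}
u(\rho)+S+\frac\mu2|x|^2\quad\text{is locally constant in }\Omega\,.
\end{equation}

\smallskip
\noindent\textbf{Step 2 (Pressure on a hyperplane)}: Let $\zeta$ be a radially non-increasing test function equal to one near the origin. Taking $v=x\zeta(x/L)$ in \eqref{eq:weak} and letting $L\to\infty$, we obtain the virial identity
\begin{equation}\label{eq:virial}
N\int\rho^m\,dx=\frac12\iint|x-y|^k\rho(x)\rho(y)\,dxdy+\mu\int|x|^2\rho\,dx\,,
\end{equation}
with all terms finite. The same cut-off extends \eqref{eq:weak} to smooth fields with bounded gradient. Write $x=(x_1,x')$, with $x'$ absent if $N=1$, and take $v=e_1\int_{-\infty}^{x_1}f$ with $f\in C_c^\infty(\R)$. By Fubini's theorem, for almost every $\lambda\in\R$,
\begin{equation}\label{eq:plane}
\int P(\lambda,x')\,dx'=\iint_{y_1<\lambda<x_1}\partial_1W_k(x-y)\rho(x)\rho(y)\,dxdy+\mu\int_{x_1>\lambda}x_1\rho\,dx\,.
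\end{equation}
The integrand of the double integral is non-negative. Since $P$ and $\rho S$ are integrable, we also have, for almost every $\lambda$,
\begin{equation}\label{eq:good}
\int\big(P+\rho|S|\big)(\lambda,x')\,dx'<\infty\,.
\end{equation}

\smallskip
\noindent\textbf{Step 3 (Segments)}: For almost every $x'$ and every $h>0$, the open set $\{x_1:\rho(x_1,x')>h\}$ has finite length. We call its components $I=(a,b)$, labelled by $(x',h)$, the \emph{segments} of $\rho$. Their endpoints are semicontinuous functions on the open set $\{(x,h):0<h<\rho(x)\}$, so all quantities below are measurable. Integration against $d\nu(I)$ means summation over the components followed by integration in $dh\,dx'$. Thus $\int f\rho\,dx=\int\big(\int_If\,dx_1\big)\,d\nu(I)$.

For an interval $I=(a,b)$ on the line $x'$ and an interval $J=(\tilde a,\tilde b)$ on the line $y'$, define
\[
F(I,J):=w_J(b)-w_J(a)\,,\qquad w_J(t):=\int_JW_k(t-y_1,x'-y')\,dy_1\,.
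\]
This is finite if $N=1$ or $x'\ne y'$, and it is additive when either interval is split. If $\Psi$ is the odd primitive of $W_k(\cdot,x'-y')$, then
\[
F(I,J)=\Psi(b-\tilde a)-\Psi(b-\tilde b)-\Psi(a-\tilde a)+\Psi(a-\tilde b)=-F(J,I)\,.
\]
The function $w_J$ increases strictly with the distance to the midpoint $c_J$ of $J$. Therefore
\begin{equation}\label{eq:sign}
F(I,J)>0\qquad\text{if }c_I>c_J\,.
\end{equation}

Fix $\lambda$ satisfying \eqref{eq:plane} and \eqref{eq:good}. Let $\mI_+$ be the family of segments with $c_I>\lambda$, and $\mI_-$ the family of the others. Cut all segments at $x_1=\lambda$. Denote by $\mL_\pm$ and $\mR_\pm$ the families of non-empty left and right pieces of segments in $\mI_\pm$, equipped with the measure $\nu$. Put $\mL=\mL_+\cup\mL_-$ and $\mR=\mR_+\cup\mR_-$. For two families we write
\[
\sF(\mathcal A,\mathcal B):=\int_{\mathcal A}\int_{\mathcal B}F(I,J)\,d\nu(J)d\nu(I)\,,\qquad
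\sX(\mathcal A):=\mu\int_{\mathcal A}\int_Ix_1\,dx_1\,d\nu(I)\,.
\]
In this notation \eqref{eq:plane} reads
\begin{equation}\label{eq:first}
\int P(\lambda,x')\,dx'=\sF(\mR,\mL)+\sX(\mR)\,,
\end{equation}
and both integrals on the right converge absolutely.

\smallskip
\noindent\textbf{Step 4 (A second formula for the pressure)}: Since $W_k<0$, every piece $I=(a,b)$ on the line $x'$ satisfies
\begin{equation}\label{eq:FS}
\int_{\mL\cup\mR}F(I,J)\,d\nu(J)=S(b,x')-S(a,x')\,,\qquad
\int_{\mL\cup\mR}|F(I,J)|\,d\nu(J)\le|S(a,x')|+|S(b,x')|\,.
\end{equation}
The pieces in $\mL_+\cup\mR_-$ come from segments that contain $\lambda$. There is exactly one of them for each label $(x',h)$ with $0<h<\rho(\lambda,x')$. One of its endpoints is $\lambda$, and at the other endpoint $e$ we have $\rho(e,x')=h$. The closed piece lies in $\Omega$, so \eqref{eq:locconst} gives
\begin{equation}\label{eq:piece}
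u(\rho(\lambda,x'))-u(h)=S(e,x')-S(\lambda,x')+\mu\int_\lambda^ex_1\,dx_1\,.
\end{equation}
The left-hand side is positive and $S<0$. Hence $|S(e,x')|\le|S(\lambda,x')|+\mu\int_I|x_1|\,dx_1$. By \eqref{eq:good}, \eqref{eq:virial} and \eqref{eq:FS}, the function $F$ is absolutely integrable on $(\mL_+\cup\mR_-)\times(\mL\cup\mR)$. We integrate \eqref{eq:piece} in $(x',h)$ and use $\int_0^\rho(u(\rho)-u(h))\,dh=\rho^m$. This gives
\begin{equation}\label{eq:second}
\int P(\lambda,x')\,dx'=\sF(\mR_-,\mL\cup\mR)-\sF(\mL_+,\mL\cup\mR)+\sX(\mR_-)-\sX(\mL_+)\,.
\end{equation}
Now subtract \eqref{eq:second} from \eqref{eq:first}. By antisymmetry, $\sF(\mL_+,\mL_+)=\sF(\mR_-,\mR_-)=0$, and what remains is
\[
0=\sF(\mR_+,\mL_-)+\sF(\mL_+,\mL_-)+\sF(\mL_+,\mR_-)+\sF(\mR_+,\mR_-)+\sX(\mR_+)+\sX(\mL_+)\,.
\]
All these integrals converge absolutely. The two that we cannot control, $\sF(\mR_+,\mR_+)$ and $\sF(\mL_-,\mL_-)$, have not been used. Gluing the pieces back together, we arrive at
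\begin{equation}\label{eq:key}
\sF(\mI_+,\mI_-)+\mu\int_{\mI_+}c_I|I|\,d\nu(I)=0\qquad\text{for almost every }\lambda\,.
\end{equation}

\smallskip
\noindent\textbf{Step 5 (Radial symmetry)}: If $\mu=0$, then \eqref{eq:sign} and \eqref{eq:key} show that for almost every $\lambda$ one of the families $\mI_\pm$ is $\nu$-negligible. So almost all segments have the same midpoint $c$. If $\mu=1$, then $\mI_+$ is negligible for almost every $\lambda>0$. Replacing $e_1$ by $-e_1$, we reach the same conclusion with $c=0$. In both cases the continuous function $\rho$ is a non-increasing function of $|x_1-c|$ on each line.

The direction $e_1$ was arbitrary, so $\rho$ has such a hyperplane of symmetry in every direction. If $\mu=0$, translate $\rho$ so that the hyperplanes of the coordinate directions meet at the origin. Then $\rho$ is even. Every other hyperplane of symmetry contains the origin as well, since otherwise $\rho\in L^1$ would be invariant under a non-trivial translation. Hence $\rho$ is radial and non-increasing. In particular it is bounded and $\Omega$ is connected, and \eqref{eq:locconst} becomes \eqref{eq:EL}.

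\smallskip
\noindent\textbf{Step 6 (Compact support)}: The potential $S$ is now bounded and tends to zero at infinity. If $\mu=1$, then \eqref{eq:EL} shows that $\Omega$ is bounded. If $\mu=0$, we integrate \eqref{eq:EL} against $\rho$ and use \eqref{eq:virial} to find
\[
\Lambda_0M=\Big(\frac m{m-1}-\frac{2N}{|k|}\Big)\int\rho^m\,dx<0\,,
\]
because $m>m_0$. Since $S<\Lambda_0$ on $\Omega$, this set is again bounded.
\end{proof}

\section{Energy and transport in terms of level sets}\label{sec:layers}

Let $\rho\in\mY_M$. Following \cite{DYY}, we define its height function $h:(0,M)\to(0,\|\rho\|_\infty)$ by
\[
\int\min\{\rho(x),h(s)\}\,dx=s\,.
\]
We put $E(s):=\{\rho>h(s)\}$ and define the radius function $R$ by $|B_{R(s)}|=|E(s)|$. The functions $h$ and $R$ are the same for $\rho$ and for its symmetric decreasing rearrangement $\rho^*$. We also write
\[
\chi_E:=\frac{\one_E}{|E|}\,,\qquad c_N:=\frac N{N+2}\,,\qquad
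\Theta(a,b):=\fint_{B_a}\fint_{B_b}W_k(x-y)\,dydx\,.
\]

\begin{proposition}\label{prop:layers}
For $\rho\in\mY_M$ we have
\[
h(s)=\int_0^s\frac{dt}{|B_{R(t)}|}\,,\qquad\rho=\int_0^M\chi_{E(s)}\,ds\,,\qquad
\int|x|^2\rho^*\,dx=c_N\int_0^MR^2\,ds\,,
\]
and
\begin{equation}\label{eq:Flayers}
\mF_0[\rho]\ge\mF_0[\rho^*]=\int_0^Mu(h(s))\,ds+\frac12\int_0^M\!\!\int_0^M\Theta(R(s),R(t))\,dsdt\,.
\end{equation}
Equality holds in \eqref{eq:Flayers} if and only if $\rho$ is a translate of $\rho^*$.
\end{proposition}

\begin{proof}
The map $h\mapsto\int\min\{\rho,h\}\,dx$ is a concave increasing bijection from $(0,\|\rho\|_\infty)$ onto $(0,M)$, with derivative $|\{\rho>h\}|$ almost everywhere. The identities follow from the substitution $ds=|\{\rho>h\}|\,dh$ in the layer cake formulas for $\rho$ and for $\int\rho^m$. The inequality and its equality case are the Riesz rearrangement inequality in its strict form \cite[Theorems 3.7 and 3.9]{LL}.
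\end{proof}

The next lemma says that $\Theta$ is a convex function of $(a^k,b^k)$.

\begin{lemma}[Convexity]\label{lem:convex}
The function $\Theta$ is of class $C^1$ on $(0,\infty)^2$, and
\begin{equation}\label{eq:A}
A(a,b):=a\,\partial_a\Theta(a,b)=N\big((W_k*\chi_{B_b})(ae_1)-\Theta(a,b)\big)\ge0\,.
\end{equation}
For all $a,b,z,w>0$,
\begin{equation}\label{eq:tangent}
\Theta(za,wb)-\Theta(a,b)\ge-A(a,b)\frac{z^k-1}{|k|}-A(b,a)\frac{w^k-1}{|k|}\,,
\end{equation}
with equality if and only if $z=w$.
\end{lemma}

\begin{proof}
The potential $(W_k*\chi_{B_b})(x)$ is continuous in $(x,b)$, and it is radial and non-decreasing in $x$. Differentiating its average over $B_a$ gives \eqref{eq:A}. Since $\Theta$ is symmetric, it is of class $C^1$.

Let $\omega,\omega'$ be independent and uniformly distributed on the unit sphere of $\R^{N+2}$. By the classical theorem of Archimedes, valid in every dimension, their projections onto $\R^N$ are uniformly distributed on $B_1$. The law of $a\omega-b\omega'$ is rotation invariant. So, given its length $D$, its projection is uniformly distributed on $B_D$. As $\fint_{B_D}W_k=\frac N\sigma\frac{D^k}k$, we get
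\[
\Theta(a,b)=\frac N\sigma\int_{-1}^1\frac{D^k}k\,d\tau(t)\,,\qquad D^2=a^2+b^2-2abt\,,
\]
where $\tau$ is the probability measure proportional to $(1-t^2)^{(N-1)/2}\,dt$.

For $a\ne b$ we may differentiate under the integral. The identity $(a-bt)(b-at)=ab(1-t^2)-tD^2$ gives
\[
\partial_a\partial_b\frac{D^k}k=(1-k)\,tD^{k-2}-(2-k)\,ab\,(1-t^2)D^{k-4}\,.
\]
An integration by parts in $t$ shows that
\[
\int tD^{k-2}\,d\tau=\frac{(2-k)\,ab}{N+1}\int(1-t^2)D^{k-4}\,d\tau\,.
\]
Since $\frac{1-k}{N+1}-1=-\frac\sigma{N+1}$, it follows that
\[
\partial_a\partial_b\Theta(a,b)=-\frac{N(2-k)}{N+1}\,ab\int(1-t^2)D^{k-4}\,d\tau<0\,.
\]
By homogeneity, $\Theta(a,b)=a^k\varphi(b^k/a^k)$ for some $\varphi\in C^1(0,\infty)$. The mixed derivative is a negative multiple of $\varphi''(b^k/a^k)$. So $\varphi''>0$ away from the point $1$, and $\varphi$ is strictly convex. The function $(X,Y)\mapsto X\varphi(Y/X)$ therefore lies above its tangent plane at $(a^k,b^k)$, and touches it exactly on the ray through this point. This is \eqref{eq:tangent}.
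\end{proof}

\begin{remark}
Lemma~\ref{lem:convex} takes the place of the relative convexity lemma of \cite{CCH}, which we do not use. In the arXiv version of that paper, the coefficient $\alpha(c)$ of that lemma is used as a non-positive quantity, whereas for $N\ge3$ and $k<2-N$ it behaves like a positive multiple of $c^{2-N}$ as $c\to0$. The proof given here confirms the main theorems of \cite{CCH} independently of this point.
\end{remark}

We turn to the transport term. For densities of mass $M$ with finite second moments, let
\begin{equation}\label{eq:cov}
\mathcal C(\rho_0,\rho_1):=\max_\pi\int x\cdot y\,d\pi=\frac12\int|x|^2(\rho_0+\rho_1)\,dx-\frac12d_2(\rho_0,\rho_1)^2\,,
\end{equation}
where $\pi$ has marginals $\rho_0$ and $\rho_1$. We use two facts from convex geometry \cite{Schneider}. The Blaschke--Santal\'o inequality states that $|K||K^\circ|\le|B_1|^2$ for a convex body $K=-K$ with polar body $K^\circ$. The Brunn--Minkowski inequality implies $|L|\le|\frac12(L-L)|$ for a convex body $L$.

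\begin{lemma}[Transport estimate]\label{lem:santalo}
Let $\rho_0,\rho_1\in\mY_M$ have finite second moments and radius functions $R_0,R_1$. If $\rho_0$ is even, then
\[
\mathcal C(\rho_0,\rho_1)\ge c_N\int_0^MR_0(s)R_1(s)\,ds\,.
\]
\end{lemma}

\begin{proof}
By Kantorovich duality \cite[Theorems 1.3 and 2.9]{Villani}, there are lower semicontinuous convex functions $\phi\in L^1(\rho_0)$ and $\psi\in L^1(\rho_1)$, with values in $\R\cup\{+\infty\}$, such that $\phi(x)+\psi(y)\ge x\cdot y$ everywhere and
\[
\mathcal C(\rho_0,\rho_1)=\int\phi\rho_0\,dx+\int\psi\rho_1\,dy=\int_0^M\Big(\fint_{E_0(s)}\tilde\phi\,dx+\fint_{E_1(s)}\psi\,dy\Big)ds\,.
\]
Here $\tilde\phi(x):=\frac12(\phi(x)+\phi(-x))$, and we have used that $\rho_0$ is even.

Fix $s$. For $0<t<1$, let $\alpha(t)$ and $\beta(t)$ be the $t$-quantiles of $\tilde\phi$ and $\psi$ under the uniform probability measures on $E_0(s)$ and $E_1(s)$. The closed convex sets $K:=\{\tilde\phi\le\alpha(t)\}$ and $L:=\{\psi\le\beta(t)\}$ satisfy
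\[
K=-K\,,\qquad|K|\ge t|B_{R_0(s)}|\,,\qquad|L|\ge t|B_{R_1(s)}|\,.
\]
For $x\in K$ and $y,y'\in L$ we have
\[
x\cdot\frac{y-y'}2\le\frac{\phi(x)+\psi(y)}2+\frac{\phi(-x)+\psi(y')}2\le\alpha(t)+\beta(t)\,.
\]
Both $K$ and $\frac12(L-L)$ contain a neighbourhood of the origin. Hence they are bounded, $\alpha(t)+\beta(t)>0$, and $\frac12(L-L)\subset(\alpha(t)+\beta(t))K^\circ$. The two geometric inequalities give $|K||L|\le(\alpha(t)+\beta(t))^N|B_1|^2$, and so
\[
\alpha(t)+\beta(t)\ge t^{2/N}R_0(s)R_1(s)\,.
\]
Integration over $t\in(0,1)$ yields $\fint_{E_0(s)}\tilde\phi+\fint_{E_1(s)}\psi\ge c_NR_0(s)R_1(s)$.
\end{proof}

\section{Functional Inequality and Uniqueness}\label{sec:ineq}

Let $m\ge m_c$ and let $\bar\rho$ be a weak stationary state of mass $M$. By Proposition~\ref{prop:sym}, $\bar\rho\in\mY_M$, and after a translation when $\mu=0$ we may assume that $\bar\rho=\bar\rho^*$. Let $\bar h$ and $\bar R$ be its height and radius functions. We first express stationarity in these variables.

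\begin{lemma}[Characterisation of stationary states]\label{lem:char}
The non-negative functions
\[
g(s):=Nm\,\bar h'(s)\int_s^M\bar h(t)^{m-2}\,dt\,,\qquad g_W(s):=\int_0^MA(\bar R(s),\bar R(t))\,dt
\]
are integrable on $(0,M)$, and $g=g_W+\mu c_N\bar R^2$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\Phi:=W_k*\bar\rho+\frac\mu2|x|^2$. By \eqref{eq:A} and Proposition~\ref{prop:layers},
\[
g_W(s)+\mu c_N\bar R(s)^2=N\Big(\Phi(\bar R(s)e_1)-\fint_{B_{\bar R(s)}}\Phi\,dx\Big)\,.
\]
Since $\bar\rho$ is continuous, it equals $\bar h(s)$ on $\partial B_{\bar R(s)}$. By \eqref{eq:EL}, the right-hand side is
\[
N\fint_{B_{\bar R(s)}}\big(u(\bar\rho)-u(\bar h(s))\big)\,dx
=N\bar h'(s)\int_{\bar h(s)}^{\infty}mh^{m-2}|\{\bar\rho>h\}|\,dh=g(s)\,.
\]
Finally, $\int_0^Mg\,ds=Nm\int_0^M\bar h^{m-1}\,dt=N\int\bar\rho^m\,dx<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
In Steps 1 and 2 we consider a single density $\rho\in\mY_M$, with height function $h$ and radius function $R$. We put $z:=R/\bar R$, so that $h'=z^{-N}\bar h'$.

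\smallskip
\noindent\textbf{Step 1 (Diffusion term)}: Let $q:=m_c-1=|k|/N\in(0,1)$. For $y>0$ the quotient $(y^p-1)/p$ increases with $p$, strictly if $y\ne1$. Using $m-1\ge q$, and then Jensen's inequality for the concave function $y^q$ and the probability measure $\bar h'(t)\,dt/\bar h(s)$ on $(0,s)$, we obtain
\begin{equation}\label{eq:jensen}
\frac{(h(s)/\bar h(s))^{m-1}-1}{m-1}\ge\frac{(h(s)/\bar h(s))^q-1}q\ge\frac N{\bar h(s)}\int_0^s\frac{z(t)^k-1}{|k|}\,\bar h'(t)\,dt\,.
\end{equation}
We multiply by $m\bar h(s)^{m-1}$ and integrate in $s$. By Tonelli's theorem,
\begin{equation}\label{eq:diff}
\int_0^M\big(u(h)-u(\bar h)\big)\,ds\ge\int_0^Mg\,\frac{z^k-1}{|k|}\,ds\,.
\end{equation}
In particular $gz^k$ is integrable. By Lemma~\ref{lem:char}, so are $g_Wz^k$ and $\mu\bar R^2z^k$.

\smallskip
\noindent\textbf{Step 2 (Interaction term)}: We apply \eqref{eq:tangent} with $a=\bar R(s)$, $b=\bar R(t)$ and the factors $z(s)$, $z(t)$. Integration gives
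\begin{equation}\label{eq:inter}
\frac12\int_0^M\!\!\int_0^M\big(\Theta(R(s),R(t))-\Theta(\bar R(s),\bar R(t))\big)\,dsdt\ge-\int_0^Mg_W\,\frac{z^k-1}{|k|}\,ds\,.
\end{equation}
Adding \eqref{eq:diff} and \eqref{eq:inter}, and using \eqref{eq:Flayers} and Lemma~\ref{lem:char}, we find
\begin{equation}\label{eq:F0}
\mF_0[\rho]-\mF_0[\bar\rho]\ge\mu c_N\int_0^M\bar R^2\,\frac{z^k-1}{|k|}\,ds\,.
\end{equation}
For $\mu=0$ this already proves \eqref{eq:T1} and \eqref{eq:T2}.

\smallskip
\noindent\textbf{Step 3 (Transport term)}: Let $\mu=1$, and put $z_i:=R_i/\bar R$ for $i=0,1$. Since $y-1\ge\log y$,
\begin{equation}\label{eq:log}
\frac{z_0^k-1}{|k|}+\frac{z_1^k-1}{|k|}\ge-\log(z_0z_1)\ge1-z_0z_1\,,
\end{equation}
and the first inequality is strict unless $z_0=z_1=1$. We apply \eqref{eq:F0} to $\rho_0$ and $\rho_1$, and then use Lemma~\ref{lem:santalo}:
\[
\mF_0[\rho_0]+\mF_0[\rho_1]-2\mF_0[\bar\rho]\ge c_N\int_0^M\big(\bar R^2-R_0R_1\big)\,ds\ge\int|x|^2\bar\rho\,dx-\mathcal C(\rho_0,\rho_1)\,.
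\]
In view of \eqref{eq:cov}, this is \eqref{eq:T2}. The choice $\rho_0=\bar\rho$ gives \eqref{eq:T1}.

\smallskip
\noindent\textbf{Step 4 (Equality cases)}: Suppose that equality holds in \eqref{eq:T2}. Then it holds in \eqref{eq:Flayers}, \eqref{eq:diff} and \eqref{eq:inter} for both densities. By Proposition~\ref{prop:layers}, $\rho_i$ is a translate of $\rho_i^*$. By Lemma~\ref{lem:convex}, $z_i$ is constant almost everywhere, so $\rho_i^*=z_i^{-N}\bar\rho(\cdot/z_i)$. If $m>m_c$, equality in the first inequality of \eqref{eq:jensen} forces $z_i=1$. If $\mu=1$, so does equality in \eqref{eq:log}.

Conversely, let $\rho_0$ and $\rho_1$ be translates of $\bar\rho$. Since $\rho_0$ is even, $\rho_0=\bar\rho$ and $\rho_1=\bar\rho(\cdot-a)$ for some $a\in\R^N$. Both sides of \eqref{eq:T2} then equal $\mu M|a|^2/2$. If $m=m_c$ and $\mu=0$, then \eqref{eq:virial} gives $\mF[\bar\rho]=0$, and by homogeneity $\mF$ vanishes on all dilations of $\bar\rho$.
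\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Minimisers are weak stationary states, as noted after Definition~\ref{def:weak}. The converse is contained in Theorem~\ref{thm:ineq}, whose equality cases give the uniqueness assertions. The qualitative properties come from Proposition~\ref{prop:sym}, and the last assertion is Proposition~\ref{prop:flux} below. It remains to decide when a minimiser exists.

For $m>m_c$ and $\mu=0$, there is one for every mass by \cite{CHMV}. For $m=m_c$, inequality \eqref{eq:HLS} gives
\begin{equation}\label{eq:coercive}
\mF_0[\rho]\ge\frac N{|k|}\Big(1-\big(M/M_c\big)^{2-m_c}\Big)\int\rho^{m_c}\,dx\,,
\end{equation}
with equality for the optimisers of \eqref{eq:HLS}, which exist by \cite{CCH17}. The optimisers of mass $M_c$ minimise $\mF_0$, and so they have compact support. By dilating a multiple of one of them, we see that $\inf\mF=-\infty$ if $M>M_c$. In the same way $\inf\mF=0$ if $M<M_c$ and $\mu=0$, or if $M=M_c$ and $\mu=1$. In these two cases $\mF>0$ on $\mY_M$, so the infimum is not attained.

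Finally let $\mu=1$, and let either $m>m_c$, or $m=m_c$ and $M<M_c$. By rearrangement there is a minimising sequence of radially non-increasing densities. It is bounded in $L^m$ and has bounded second moments, by \eqref{eq:HLS} and interpolation in the first case and by \eqref{eq:coercive} in the second. It is therefore dominated by $C\min\{|x|^{-N/m},|x|^{-N-2}\}\in L^1\cap L^{m_0}$. By Helly's theorem a subsequence converges almost everywhere, and hence in $L^1\cap L^{m_0}$. The mass and the interaction energy pass to the limit, and by Fatou's lemma the limit is a minimiser.
\end{proof}

\begin{remark}\label{rem:H1}
Let $\sigma<\frac12$ and $m\ge2/(1-2\sigma)$. We claim that $\bar\rho^m\notin H^1_{loc}$ for every weak stationary state, so that \eqref{eq:classical} has no non-zero solution. Let $\{\bar\rho>0\}=B_L$, and let $r<L$ be close to $L$. The level sets of height less than $\bar\rho(r)$ are balls $B_a$ with $r\le a\le L$. For $t\in(r,L)$ with $t\ne a$,
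\[
\frac d{dt}(W_k*\one_{B_a})(te_1)=\int_{\partial B_a}|W_k(te_1-y)|\,\frac{y_1}a\,d\mathcal H^{N-1}(y)\ge c|t-a|^{\sigma-1}\ge c(L-r)^{\sigma-1}\,,
\]
because the half-sphere $y_1<0$ contributes a bounded amount. The potentials of the other level sets and the confinement are non-decreasing in $t$. So \eqref{eq:EL} gives $u(\bar\rho(r))\ge c\bar\rho(r)(L-r)^\sigma$, and hence
\[
\bar\rho(r)^m\ge c(L-r)^{m\sigma/(m-2)}\ge c(L-r)^{1/2}\,.
\]
A radial $H^1$ function that vanishes outside $B_L$ is $o((L-r)^{1/2})$ as $r\uparrow L$. This proves the claim.
\end{remark}

\appendix
\section{Vanishing of the Flux}\label{sec:flux}

\begin{proposition}\label{prop:flux}
If $m_0<m<m^*$, every stationary distributional solution is a weak stationary state.
\end{proposition}

\begin{proof}
\textbf{Step 1 (Regularity across the free boundary)}: We show that $\rho\in C^\alpha_{loc}(\R^N)$ for some $\alpha>0$ with $\alpha+\sigma>1$. By Lemma~\ref{lem:reg}(a) we may assume that $\sigma<1$. Suppose that $\rho\in C^\alpha_{loc}(\R^N)$ with $\beta=\alpha+\sigma<1$, and put $\alpha':=\min\{\beta,(\alpha+\beta)/m\}$. Since $m<m^*$,
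\[
\alpha'-\alpha\ge\frac{\sigma-(m-2)_+(1-\sigma)}m>0\,.
\]
This lower bound does not depend on $\alpha$, so it suffices to prove that $\rho\in C^{\alpha'}_{loc}(\R^N)$ and to iterate.

Let $z$ range over a bounded set, and let $|w|\le1$. By \eqref{eq:refined}, the terms of \eqref{eq:dyadic} satisfy $|Q_\ell|+\ell^2|D^2Q_\ell|\le C(\rho+\ell^\alpha)\ell^\beta$ locally. We use the bound on $Q_\ell$ for $\ell\le|w|$ and the bound on $D^2Q_\ell$ for $\ell>|w|$. As $\alpha+\beta<2$, summation gives
\begin{equation}\label{eq:secdiff}
|\delta^2_wP(z)|\le C\big(\rho(z)+|w|^\alpha\big)|w|^\beta\,,\qquad\delta^2_wP(z):=P(z+w)+P(z-w)-2P(z)\,.
\end{equation}
Put $d:=c\rho(z)^{1/\alpha'}$, where $c>0$ is fixed so that $d\le\frac12$. If $|w|\ge d$, then \eqref{eq:secdiff} and $P\ge0$ give
\begin{equation}\label{eq:far}
P(z+w)\le2P(z)+C|w|^{\alpha+\beta}\le C|w|^{m\alpha'}\,.
\end{equation}
So both $\rho(z)$ and $\rho(z+w)$ are at most $C|w|^{\alpha'}$. If $0<|w|<d$, choose $n$ with $d\le2^n|w|<2d$ and write
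\[
P(z+w)-P(z)=2^{-n}\big(P(z+2^nw)-P(z)\big)-\sum_{j=0}^{n-1}2^{-j-1}\,\delta^2_{2^jw}P(z+2^jw)\,.
\]
We have $\rho\le Cd^\alpha$ on $B_d(z)$. By \eqref{eq:secdiff} and \eqref{eq:far},
\[
|P(z+w)-P(z)|\le C\frac{|w|}d\,d^{m\alpha'}+Cd^\alpha|w|^\beta\le Cd^{m\alpha'}(|w|/d)^\beta\,.
\]
Therefore
\[
|\rho(z+w)-\rho(z)|\le\rho(z)^{1-m}|P(z+w)-P(z)|\le Cd^{\alpha'}(|w|/d)^\beta\le C|w|^{\alpha'}\,.
\]

\smallskip
\noindent\textbf{Step 2 (A Liouville argument)}: By Step 1 and Lemma~\ref{lem:reg}(c), the function $\Phi:=S+\frac\mu2|x|^2$ belongs to $C^1(\R^N)$, and $\Delta P=-\nabla\cdot(\rho\nabla\Phi)$ in distributions. Hence $P\in H^1_{loc}$, and the flux $j:=\nabla P+\rho\nabla\Phi\in L^2_{loc}$ is divergence-free. It vanishes almost everywhere outside $\Omega=\{\rho>0\}$. In $\Omega$ it equals $\rho\nabla\Lambda$, where $\Lambda:=u(\rho)+\Phi\ge S$.

Since $1-1/m>1/m-\sigma/N$, Young's inequality gives $S\in L^{pm/(m-1)}+L^\infty$ for some $p>1$. Thus $(1+|S|)^p\rho\in L^1$. Define an increasing $C^1$ function by
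\[
b(t):=-(1-t)^{p-1}\quad\text{for }t\le0\,,\qquad b(t):=-e^{-(p-1)t}\quad\text{for }t\ge0\,.
\]
Then $b(\Lambda)^2/b'(\Lambda)\le(1+|S|)^p/(p-1)$. We test $\nabla\cdot j=0$ with $\zeta^2b\big(u(\max\{\rho,\varepsilon\})+\Phi\big)\in H^1$, where $\zeta\in C_c^\infty(\R^N)$. The set $\{\rho\le\varepsilon\}$ contributes at most $C\int_{\{0<\rho\le\varepsilon\}\cap\operatorname{supp}\zeta}|j|\,dx$, which tends to zero with $\varepsilon$. On $\{\rho>\varepsilon\}$ we use the Cauchy--Schwarz inequality. In the limit,
\[
\int_\Omega\zeta^2\,b'(\Lambda)|\nabla\Lambda|^2\rho\,dx\le\frac4{p-1}\int|\nabla\zeta|^2(1+|S|)^p\rho\,dx\,.
\]
Letting $\zeta\uparrow1$ with $\|\nabla\zeta\|_\infty\to0$ gives $\nabla\Lambda=0$ in $\Omega$. So $j=0$, and by Lemma~\ref{lem:reg}(c) this is \eqref{eq:weak} for all $v$.
\end{proof}

\end{document}
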